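\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\Arg}{{\sf Arg}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The angle of convergence of orbits]{The angle of convergence of orbits of holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer proved that an orbit of a non-elliptic semigroup of the unit disc converges non-tangentially exactly when its distances $\delta^\pm$ to the two sides of the Koenigs domain are comparable. We determine when the orbit has a definite angle of convergence, and we compute the angle. The criterion is the existence of $\lim r^+/r^-$, where $r^\pm\in[\delta^\pm,4\delta^\pm]$ is defined by a transfinite diameter and depends on one side of the domain only. We deduce that the convergence is orthogonal if and only if the domain is asymptotically symmetric in an elementary Euclidean sense. We also find the smallest angle which contains the slope when $\delta^+$ and $\delta^-$ are comparable with a given constant. For instance, $\delta^+/\delta^-\to1$ confines the slope to $[-\pi/6,\pi/6]$ and to no smaller set.
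\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

A {\sl semigroup in the unit disc} $\D$ is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\D$, continuous in $t$, with $\phi_0={\sf id}$ and $\phi_{s+t}=\phi_s\circ\phi_t$. By a theorem of Berkson and Porta \cite{BP}, these families are the forward flows of holomorphic vector fields. Our general reference is \cite{BCD}.

We consider {\sl non-elliptic} semigroups, those with no fixed point in $\D$. All their orbits tend to one point $\tau\in\partial\D$, the Denjoy--Wolff point. Such a semigroup is linearized by its {\sl Koenigs function} $h$, a univalent map with $h\circ\phi_t=h+it$. The domain $\Omega:=h(\D)$ is {\sl starlike at infinity}, that is, $\Omega+it\subseteq\Omega$ for $t\ge0$, and every such domain other than $\C$ arises in this way.

Throughout the paper we fix $z\in\D$ and add a constant to $h$ so that $h(z)=0$. The orbit of $z$ then corresponds to the positive imaginary axis. Its {\sl slope} is the cluster set, as $t\to+\infty$, of
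\[
\theta(t):=\Arg(1-\overline\tau\phi_t(z)).
\]
The convergence is {\sl orthogonal} if the slope is $\{0\}$. We address the following question.

\smallskip
{\sl Which property of the shape of $\Omega$ makes $\theta(t)$ converge, and how is the limit read from $\Omega$?}
\smallskip

Write $w^*:=-\overline w$ for the reflection in the imaginary axis, and $S(w):=w+i(-\infty,0]$ for the half-line below $w$. We record the two sides of $\Omega$ as subsets of the closed right half-plane, called the {\sl walls} of $\Omega$:
\[
E^+:=S(0)\cup\{w:\Re w\ge0,\ w\notin\Omega\},\qquad
E^-:=S(0)\cup\{w:\Re w\ge0,\ w^*\notin\Omega\}.
\]
For $t>0$ let
\[
\delta^\pm(t):=\dist(it,E^\pm),\qquad \rho(t):=\delta^+(t)/\delta^-(t).
\]
The functions $\delta^\pm$ are the functions $\delta^\pm_{\Omega,0}$ of Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer \cite{BCDGZ}. Their main theorem says that, for $t_n\to+\infty$, the sequence $\theta(t_n)$ stays away from $\pm\pi/2$ if and only if $\rho(t_n)$ stays away from $0$ and $\infty$, and that $\theta(t_n)$ tends to $\pi/2$, or to $-\pi/2$, if and only if $\rho(t_n)$ tends to $0$, or to $\infty$, respectively.

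No angle other than $\pm\pi/2$ is identified by that theorem, and in fact $\delta^+$ and $\delta^-$ do not determine whether $\theta(t)$ converges (Example \ref{ex:comb}). To reach all angles we modify them by bounded factors. Recall that the transfinite diameter of a compact set $X\subset\C$ is
\[
\capa X:=\lim_{n\to\infty}\ \max_{x_1,\dots,x_n\in X}\ \prod_{j\ne k}|x_j-x_k|^{1/(n(n-1))}.
\]
Define
\begin{equation}\label{eq:r}
X^\pm(t):=\{0\}\cup\Big\{\frac1{w-it}:w\in E^\pm\cup(E^\pm)^*\Big\},\qquad
r^\pm(t):=\frac1{\capa X^\pm(t)}.
\end{equation}
If $\capa X$ were replaced by $\max_{x\in X}|x|$, this formula would give $\delta^\pm(t)$. Like $\delta^\pm$, the function $r^\pm$ depends on one wall only and decreases when the wall grows. Moreover $\delta^\pm\le r^\pm\le4\delta^\pm$. Finally, let
\[
\Theta(\lambda):=\frac\pi2\cdot\frac{1-\lambda}{1+\lambda},
\]
a decreasing homeomorphism of $[0,\infty]$ onto $[-\pi/2,\pi/2]$.

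\begin{theorem}\label{main1}
Let $(\phi_t)$ be a non-elliptic semigroup in $\D$ and let $z\in\D$.
\begin{enumerate}
\item The slope at $z$ is contained in the cluster set of $\Theta(r^+(t)/r^-(t))$ as $t\to+\infty$.
\item The slope at $z$ is a single point if and only if the limit
\[
\lambda=\lim_{t\to+\infty}\frac{r^+(t)}{r^-(t)}
\]
exists in $[0,\infty]$. In that case the slope is $\{\Theta(\lambda)\}$.
\end{enumerate}
\end{theorem}

For orthogonal convergence the transfinite diameter can be eliminated. Given two walls $E,F$, put
\begin{equation}\label{eq:Delta}
\Delta(E,F;t):=\max\Big\{\sup_{w\in E}\frac{\dist([it,w],F)}{|w-it|},\ \sup_{w\in F}\frac{\dist([it,w],E)}{|w-it|}\Big\}.
\end{equation}
We call $A(t):=\Delta(E^+,E^-;t)$ the {\sl asymmetry} of $\Omega$ at height $t$. It is small when, for each segment joining $it$ to one side of $\Omega$, the mirror image of the segment passes relatively close to the other side. By \eqref{eq:Deltadelta} below, $A$ differs from $\max\{\rho,1/\rho\}$ by at most $1$. Thus \cite[Theorem 1.2]{BCDGZ} states that the convergence is non-tangential if and only if the orbit is a quasi-geodesic, if and only if $A(t)=O(1)$. We prove the counterpart for $o(1)$. Here $k_\D$ is the hyperbolic distance, and $\ell(s,t)$ is the hyperbolic length of the orbit between the times $s$ and $t$.

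\begin{theorem}\label{main2}
Let $(\phi_t)$ be a non-elliptic semigroup in $\D$ and let $z\in\D$. The following are equivalent:
\begin{enumerate}
\item $\phi_t(z)$ converges orthogonally to $\tau$;
\item for every $\varepsilon>0$ there is $T$ such that $\ell(s,t)\le(1+\varepsilon)k_\D(\phi_s(z),\phi_t(z))$ whenever $T\le s\le t$;
\item $\lim_{t\to+\infty}A(t)=0$.
\end{enumerate}
\end{theorem}

The third result measures how much the original ratio $\rho$ says about the angle.

\begin{theorem}\label{main3}
Let $(\phi_t)$ be a non-elliptic semigroup in $\D$ and let $z\in\D$.
\begin{enumerate}
\item As $t\to+\infty$,
\[
\tfrac14\min\{1,\rho(t)\}+o(1)\ \le\ \frac\pi2-\theta(t)\ \le\ 4\sqrt{\rho(t)}+o(1).
\]
Neither of the exponents $1$ and $1/2$ of $\rho$ can be improved.
\item If $0<\beta\le\pi/2$ and $\liminf_{t\to+\infty}\rho(t)\ge\sin\beta$, then
\[
\limsup_{t\to+\infty}\theta(t)\le\frac\pi2\cdot\frac{\pi-\beta}{\pi+\beta}.
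\]
For every $\beta$, equality holds for a semigroup with $\rho(t)\to\sin\beta$.
\end{enumerate}
Both statements remain true with $(-\theta,1/\rho)$ in place of $(\theta,\rho)$.
\end{theorem}

Part (1) implies the theorem of \cite{BCDGZ} on sequences quoted above, and its proof does not use that theorem. By part (2), if $1/K\le\rho(t)\le K$ for large $t$, then the slope lies in $[-\vartheta_K,\vartheta_K]$, where
\[
\vartheta_K=\frac\pi2\cdot\frac{\pi-\arcsin(1/K)}{\pi+\arcsin(1/K)}.
\]
This is optimal for every $K\ge1$ (Example \ref{ex:sector}). Note that $\vartheta_1=\pi/6$.

We now compare these results with earlier work. If $\Omega$ lies in a vertical half-plane, the slope is known to be a single point. If $\Omega$ lies in no vertical strip, the slope is independent of $z$ (see \cite{CD} and \cite[Chapter 17]{BCD}), and hence so are the conditions in Theorems \ref{main1}(2) and \ref{main2}. Slopes which are non-degenerate intervals were constructed in \cite{CDG1,Bet,Kel,BCDG1}. Convergence with prescribed angles was characterized in \cite{BCDG2,Zar} through the existence of an auxiliary domain whose horocycles and geodesics are suitably placed. Results of \cite{BCDGZ} were carried over to discrete iteration in \cite{BR,CZ}.

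The closest work is that of Contreras, D\'iaz-Madrigal and Gumenyuk \cite{CDG2}, where the geometric detection of one-point slopes is stated as an open problem. They introduce the {\sl angular extents}
\[
\alpha^\pm(t):=\min\{\varphi>0:ite^{-i\varphi}\in E^\pm\}\in(0,\pi]
\]
and show that the slope is a point if $\alpha^+$ and $\alpha^-$ have limits which are not both zero. For non-tangential slopes, Theorem \ref{main1} gives a converse and also covers extents which tend to zero. Call a bounded positive function $a$ {\sl regular} if
\begin{equation}\label{eq:regular}
\lim_{t\to+\infty}a\big(te^{sa(t)}\big)\big/a(t)=1\quad\text{locally uniformly in }s\in\R.
\end{equation}

\begin{corollary}\label{cor}
Suppose that at least one of $\alpha^+,\alpha^-$ is regular. This is the case if one of them has a positive limit or is eventually monotone, and in particular if $\Omega$ is convex. Then, for $0<\lambda<\infty$, the slope at $z$ is $\{\Theta(\lambda)\}$ if and only if $\alpha^+(t)/\alpha^-(t)\to\lambda$.
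\end{corollary}

As in Betsakos \cite{Bet} and Kelgiannis \cite{Kel}, we express the slope by a harmonic measure. We then compare it with a function glued along the imaginary axis from two pieces, each depending on one wall. The normal derivatives of the pieces are multiples of $1/r^\pm$, and this leads to Theorem \ref{main1}. Theorem \ref{main2} and Corollary \ref{cor} use kernel convergence of rescaled domains, a tool applied to slopes in \cite{CDG2}. Theorem \ref{main3}(2) rests on a sharp covering property of symmetric domains, Proposition \ref{prop:cover}.

Section \ref{sec:ex} contains examples and Section \ref{sec:prel} the preliminaries. Section \ref{sec:walls} deals with the symmetric domain bounded by a wall and its mirror image. The main results are proved in Section \ref{sec:proofs}.

\section{Examples}\label{sec:ex}

Each example is given by a domain $\Omega\ni0$ starlike at infinity. The semigroup is $h^{-1}(h+it)$ for a Riemann map $h:\D\to\Omega$, and $z=h^{-1}(0)$. We write $B(w,R)$ for the open disc of center $w$ and radius $R$.

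\begin{example}\label{ex:sector}
For $\beta^\pm\in(0,\pi]$ let $\Omega=\{-i+ise^{-i\varphi}:s>0,\ -\beta^-<\varphi<\beta^+\}$. A power maps $\Omega$ onto a half-plane, and one finds
\[
\theta(t)\to\Theta(\beta^+/\beta^-),\qquad \delta^\pm(t)/t\to\sin\min\{\beta^\pm,\pi/2\}.
\]
The choice $\beta^+=\beta\le\pi/2$, $\beta^-=\pi$ gives equality in Theorem \ref{main3}(2). Here $\sin\beta\le\rho(t)\le1$ for all $t$, so $\vartheta_K$ is optimal. Also $\pi/2-\theta(t)\to\pi\beta/(\pi+\beta)$, which is asymptotic to $\sin\beta$ as $\beta\to0$. Hence the exponent $1$ in Theorem \ref{main3}(1) is optimal. Letting $\beta^\pm$ range over $[\pi/2,\pi]$, we obtain every angle in $[-\pi/6,\pi/6]$ with $\rho\equiv1$.
\end{example}

\begin{example}\label{ex:root}
Fix $0<\varepsilon<1/4$, put $t_k=(k!)^2$, and let $\Omega$ be the complement of the half-lines $S(\varepsilon k!+it_k)$ and $S(-k!+it_k)$, $k\ge1$. Apply the map $w\mapsto(w-it_k)/k!$. For large $k$, the only images of these half-lines or of $S(0)$ which meet $B(\varepsilon,4)$ are $S(\varepsilon)$ and $S(-1)$. Thus $\rho(t_k)=\varepsilon$. By Lemma \ref{lem:u} and the maximum principle, $\liminf_k(\pi/2-\theta(t_k))\ge\pi\omega(0)$, where $\omega$ is the harmonic measure of $S(-1)$ in $B(\varepsilon,4)\setminus(S(\varepsilon)\cup S(-1))$.

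In the variable $\zeta=\sqrt{-i(w-\varepsilon)}$, the function $\omega$ is positive and harmonic in the right half of $\D$, and it exceeds an absolute positive constant at $\zeta=1/2$. So $\omega\ge c\,\Re\zeta$ for $|\zeta|\le1/2$, with an absolute $c>0$. Since $w=0$ corresponds to $\zeta=\sqrt\varepsilon e^{i\pi/4}$,
\[
\liminf_{k\to\infty}\big(\pi/2-\theta(t_k)\big)\ge c\sqrt\varepsilon .
\]
Hence the exponent $1/2$ in Theorem \ref{main3}(1) is optimal. As $r^+(t_k)/r^-(t_k)\le4\varepsilon$, we also see that $\theta-\Theta(r^+/r^-)$ need not tend to $0$. Theorem \ref{main1} is therefore a statement about whole orbits, and fails for sequences.
\end{example}

\begin{example}\label{ex:comb}
For $k\ge1$ let $w_k=2^k+i4^k$ and $w_k'=3\cdot2^{k-1}+i(4^k-1)$. Put
\[
\Omega_1=\C\setminus\bigcup_k\big(S(w_k)\cup S(w_k^*)\big),\qquad \Omega_2=\Omega_1\setminus\bigcup_kS(w_k').
\]
Since $\Re w'_k>\Re w_k$, $\Im w_k'<\Im w_k$ and $|w_k'|<|w_k|$, the two domains have the same functions $\delta^\pm$ and the same functions $\alpha^\pm$. The symmetric domain $\Omega_1$ has slope $\{0\}$.

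For $\Omega_2$, apply $w\mapsto2^{-k}(w-i4^k)$ and let $k\to\infty$. The wall $E^-$ tends to $S(1)\cup\{\Re w=2,4,8,\dots\}$. The segment from $i(4^k+2^k)$ to $w_k'$ tends to $[i,3/2]$, which misses that set. So $A(t)\not\to0$, and the convergence is not orthogonal. On the other hand, center at $2i4^k$ and rescale by the same factor. Both domains $\C\setminus(E^\pm\cup(E^\pm)^*)$ then converge to the kernel $\{|\Re w|<2\}$, so $r^+/r^-\to1$ along $t=2\cdot4^k$ (see Section \ref{sec:prel}). By Theorem \ref{main1}, the slope for $\Omega_2$ is a non-degenerate interval.
\end{example}

\begin{example}
Let $\Omega_3=\Omega_1\setminus\{x+iy:x\ge2,\ y\le x^2/8\}$. One wall has area zero, while the other contains a solid parabolic region. If $w\in E^+\setminus E^-$, then $2^k<\Re w<2^{k+1}$ and $\Im w\le4^k/2$ for some $k$. Either $[it,w]$ meets $S(w_k)$, or
\[
|w-it|\ge\max\{4^k/2,\ t-4^k/2\}\ge2^{k-1}\sqrt t .
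\]
Since $\dist(w,E^-)\le2^k$, we get $A(t)\le2/\sqrt t$, and the convergence is orthogonal.
\end{example}

\section{Preliminaries on harmonic measure and Euclidean geometry}\label{sec:prel}

We write $\Ha:=\{\Re w>0\}$, $I:=i(0,+\infty)$ and $\Sigma:=\{|\Re\zeta|<1\}$. Boundaries are taken in $\C$, and $\partial_x$ is the derivative in the real direction.

\subsection{Maximum principles}
We use the maximum principle in Lindel\"of's form: for subharmonic functions which are bounded above, on open sets whose complement contains a half-line, the point $\infty$ and finitely many boundary points may be disregarded \cite[Section 3.6]{Ran}. We also use the following consequence of Beurling's projection theorem \cite[Section III.9]{GM}.

\begin{lemma}[Beurling]\label{lem:B}
Let $V$ be an open set whose complement is a non-empty union of half-lines. Let $w\in V$, $R>0$, and let $V'$ be the component of $V\cap B(w,R)$ containing $w$. If $f:V'\to[0,\pi]$ is harmonic and tends to $0$ on $\partial V'\cap B(w,R)$, then $f(w)\le4\sqrt{\dist(w,\partial V)/R}$.
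\end{lemma}

\begin{lemma}\label{lem:max}
Let $V$ be an unbounded open set which omits a half-line, and let $f$ be subharmonic and bounded above in $V$. Suppose that, for every $\varepsilon>0$, we have $\limsup_{w\to w_0}f(w)\le\varepsilon$ at all $w_0\in\partial V$ of sufficiently large modulus. Then $\limsup_{w\to\infty}f(w)\le0$.
\end{lemma}

\begin{proof}
We may assume that the half-line is $(-\infty,0]$ and that $f\le1$. Given $\varepsilon$, take $R$ large and let $\omega$ be the harmonic measure of $\{|w|=R\}$ in $\{|w|>R\}\setminus(-\infty,0]$. Then $f\le\varepsilon+\omega$ in $V\cap\{|w|>R\}$, and $\omega(w)\to0$ as $w\to\infty$.
\end{proof}

\subsection{Walls}
In general, a {\sl wall} is a closed set $E\subset\overline\Ha$ such that $E\cap i\R=S(0)$, $S(w)\subset E$ for all $w\in E$, and $\Ha\setminus E$ is connected. The sets $E^\pm$ are walls, because any two points of $\Omega$ can be joined in $\Omega$ by going up, across and down.

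For a wall $E$, the domain $D_E:=\C\setminus(E\cup E^*)$ is symmetric and starlike at infinity, hence simply connected. Define $\delta_E$, $r_E$ and $\alpha_E$ as in the introduction. Transfinite diameter equals logarithmic capacity \cite[Chapter 5]{Ran}, so $r_E(t)$ is the conformal radius of $D_E$ at $it$. The Schwarz lemma and Koebe's theorem give
\begin{equation}\label{eq:Koebe}
\delta_E\le r_E\le4\delta_E .
\end{equation}
Let $g_E:D_E\to\Sigma$ be the conformal map with $g_E(i)=0$ and $g_E'(i)>0$, and let $v_E:=\Re g_E$. By symmetry, $g_E(I)=i\R$ and $v_E(w^*)=-v_E(w)$. The conformal radius of $\Sigma$ on $i\R$ is $4/\pi$, so
\begin{equation}\label{eq:normal}
v_E(it)=0,\qquad \partial_xv_E(it)=g_E'(it)=\frac4{\pi r_E(t)}\qquad(t>0).
\end{equation}
In $\Ha\setminus E$, the function $1-v_E$ is the harmonic measure of $I$. Hence $v_E$ tends to $1$ at every point of $\partial D_E\setminus\{0\}$ approached from $\Ha$, and to $-1$ when it is approached from $\Ha^*$. For $E=E^\pm$ we write $D^\pm$, $g^\pm$, $v^\pm$.

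If $E,F$ are walls and $w\in E$, then $|w-it|\ge\delta_E(t)$ and
\[
\delta_F(t)-|w-it|\le\dist([it,w],F)\le\delta_F(t).
\]
Using a nearest point $w$ for the lower bound, we obtain
\begin{equation}\label{eq:Deltadelta}
\Delta(E,F;t)\le\max\Big\{\frac{\delta_E(t)}{\delta_F(t)},\frac{\delta_F(t)}{\delta_E(t)}\Big\}\le1+\Delta(E,F;t).
\end{equation}

\subsection{Kernel convergence}
Let $G_n,G\subsetneq\C$ be simply connected domains containing $0$. We write $G_n\to G$ if each compact subset of $G$ lies in $G_n$ for large $n$, and each point of $\partial G$ is a limit of points $\zeta_n\notin G_n$. By Carath\'eodory's kernel theorem \cite[Section 1.4]{Pom}, this holds if and only if the conformal maps $\Sigma\to G_n$ which fix $0$ with positive derivative converge locally uniformly to the corresponding map $\Sigma\to G$. The inverse maps then converge locally uniformly in $G$.

Closed sets $X_n$ are said to converge to $X$ if $\dist(\cdot,X_n)\to\dist(\cdot,X)$ locally uniformly. If $\dist(0,X_n)$ is bounded, a subsequence converges. If $\C\setminus G_n$ converges to $X\not\ni0$, then $G_n\to G$, where $G$ is the component of $\C\setminus X$ containing $0$.

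\subsection{The slope as a harmonic measure}
Let
\[
\Omega_0:=\Omega\setminus S(0),\qquad \Omega^\pm:=\{w\in\Omega:\pm\Re w>0\},
\]
so that $\Omega_0=\Omega^-\cup I\cup\Omega^+$. There is a unique bounded harmonic function $u$ on $\Omega_0$ which tends to $\pm\pi/2$ at every point of $\partial\Omega_0\setminus\{0\}$ approached from $\Omega^\pm$. To construct it, open the slit $S(0)$ by $\sqrt{-iw}$ and solve a Dirichlet problem. We have $|u|\le\pi/2$. The next lemma is a form of the relation used in \cite{Bet,Kel}.

\begin{lemma}\label{lem:u}
$\theta(t)-u(it)\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega=\{-b<\Re w<a\}$ is a strip or a half-plane. The explicit Riemann map gives $\theta(t)\to\Theta(a/b)$. In a strip, $u$ has the same values on the sides of the upper half-strip as an affine function equal to $\Theta(a/b)$ on $I$, and Lemma \ref{lem:max} applies to their difference. In a half-plane, use Lemma \ref{lem:B} in $B(it,t)$.

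In all other cases there is $q\notin\Omega$ with $q+I\subset\Omega$. Let $U$ be the bounded harmonic function on $\Omega$ defined like $u$, with $q$ in place of $0$. The curve $h^{-1}(q+I)$ is a cross-cut of $\D$ from a point $\sigma\neq\tau$ to $\tau$ \cite[Proposition 2.14]{Pom}. Almost everywhere on $\partial\D$, the map $h$ has a finite radial limit different from $q$. Therefore $U\circ h$ has radial limit $\pi/2$ almost everywhere on the arc to the right of the cross-cut, and $-\pi/2$ almost everywhere on the other arc. It follows that
\[
U(h(\zeta))=\Arg(1-\overline\tau\zeta)-\Arg(1-\overline\sigma\zeta)+\Arg(1-\overline\sigma\tau).
\]
Thus $U(it)-\theta(t)\to0$.

It remains to compare $U$ and $u$. Consider the closed vertical strip, possibly a line, bounded by the lines through $0$ and $q$. Choose $M>|q|$ so that its part above height $M$ lies in $\Omega$. Let $Q$ be the rest of the strip and $V:=\Omega\setminus Q$. At points of $\partial V\setminus Q$, the difference $U-u$ tends to $0$. Now let $w\in V$ be within distance $1$ of $Q$, with $R:=-\Im w-|q|$ large. Then $w$ is on the same side of $S(0)$ and of $S(q)$, and both half-lines cut across $B(w,R)$. By Lemma \ref{lem:B}, $U(w)$ and $u(w)$ are within $4\sqrt{(|q|+1)/R}$ of the same number $\pm\pi/2$. Lemma \ref{lem:max}, applied to $\pm(U-u)$, ends the proof.
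\end{proof}

Replacing $\Omega$ by $\Omega^*$ exchanges the walls and changes the sign of $u(it)$. This is the symmetry referred to below.

\section{The symmetric domain of a wall}\label{sec:walls}

\subsection{Walls with asymptotically equal radii}

\begin{proposition}\label{prop:rigid}
Let $E,F$ be walls. Then $r_E(t)/r_F(t)\to1$ as $t\to+\infty$ if and only if $\Delta(E,F;t)\to0$.
\end{proposition}

\begin{proof}
By \eqref{eq:Koebe} and \eqref{eq:Deltadelta}, either condition makes $\delta_E$ and $\delta_F$ comparable for large $t$. Let $t_n\to+\infty$. It suffices to verify the other condition along a subsequence. Put $d_n:=\delta_E(t_n)$ and $T_n(w):=(w-it_n)/d_n$. After passing to a subsequence, $T_nE$ and $T_nF$ converge to non-empty closed sets $E_\infty,F_\infty\subset\overline\Ha\setminus\{0\}$. Then $T_nD_E\to G_E$, the component of $\C\setminus(E_\infty\cup E_\infty^*)$ containing $0$. Likewise $T_nD_F\to G_F$. Both limits are symmetric and starlike at infinity.

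The maps $g_E\circ T_n^{-1}-g_E(it_n)$ converge to a conformal map $f_E$ of $G_E$ onto $\Sigma$ with $f_E(0)=0$. Define $f_F$ in the same way. By \eqref{eq:normal},
\begin{equation}\label{eq:quot}
\frac{f_F'(is)}{f_E'(is)}=\lim_{n\to\infty}\frac{r_E(t_n+sd_n)}{r_F(t_n+sd_n)}\qquad(s\ge0).
\end{equation}

Assume that $r_E/r_F\to1$. By \eqref{eq:quot}, $f_E=f_F$ near $0$. Hence $f_E^{-1}=f_F^{-1}$ on $\Sigma$, and $G_E=G_F$. Suppose that $\Delta(E,F;t_n)\not\to0$. Passing to a subsequence, and exchanging $E$ and $F$ if needed, we find $\varepsilon>0$ and $\zeta_n\in T_nE$ with
\[
\dist([0,\zeta_n],T_nF)\ge\varepsilon|\zeta_n|.
\]
The left side is bounded, so we may assume that $\zeta_n\to\zeta\in E_\infty$. Then $\zeta\ne0$ and $[0,\zeta]$ misses $F_\infty$. Being contained in $\overline\Ha$, it misses $F_\infty^*$ as well. So $\zeta\in G_F=G_E$, a contradiction.

Assume now that $\Delta(E,F;t)\to0$, and let $\zeta\in G_E\cap\overline\Ha$. The domain $G_E$ contains everything above a path from $0$ to $\zeta$, and everything above a small disc around $\zeta$. Hence $[is,\zeta]\subset G_E$ for some large $s>0$. Suppose that this segment contains a point $w\in F_\infty$, and take $w_n\in T_nF$ with $w_n\to w$. Then $\dist([is,w_n],T_nE)$ is bounded below and $|w_n-is|$ is bounded above, for large $n$. This contradicts $\Delta(E,F;t_n+sd_n)\to0$. So the segment misses $F_\infty\cup F_\infty^*$, and since $is\in G_F$ we get $\zeta\in G_F$. Thus $G_E\subseteq G_F$, and the reverse inclusion is proved in the same way. Therefore $f_E=f_F$, and \eqref{eq:quot} with $s=0$ gives $r_E(t_n)/r_F(t_n)\to1$.
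\end{proof}

\subsection{A covering property}
The following result places a sublevel set of $v_E$ inside a union of discs determined by $\delta_E$ alone. For $E=S(0)$, the sublevel set is exactly the part of that union which lies in $\Ha$.

\begin{proposition}\label{prop:cover}
Let $E$ be a wall and $0<\beta<\pi/2$. Then
\[
\{w\in\Ha\setminus E:v_E(w)<\beta/\pi\}\subseteq\bigcup_{t>0}B\big(it,\delta_E(t)\sin\beta\big).
\]
\end{proposition}

Let $v$ be equal to $v_E$ on $\Ha\setminus E$ and to $1$ on $\Ha\cap E$. It is continuous and superharmonic in $\Ha$. Let $\widehat E$ be the hyperbolic convex hull of $E\cup\{\infty\}$ in $\overline\Ha\cup\{\infty\}$. The geodesics here are the semicircles centered on $i\R$ and the horizontal half-lines. The next lemma is the half-circle case of an estimate of FitzGerald, Rodin and Warschawski \cite{FRW}. That case follows from a classical reflection argument, which we include.

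\begin{lemma}\label{lem:half}
$v\ge1/2$ on $\widehat E\cap\Ha$.
\end{lemma}

\begin{proof}
Let $v(w)<1/2$. Take a M\"obius map $m:\Ha\to\D$ with $m(w)=0$. Then $X:=m(E\cup\{\infty\})$ is a continuum in $\overline\D\setminus\{0\}$.

Suppose that $X$ meets two opposite radii, which we may take to be $(0,1]$ and $[-1,0)$. Let $X'$ be the complex conjugate of $X$, and $G$ the component of $\C\setminus(X\cup X')$ containing $0$. It is symmetric about $\R$, so its upper half is connected. If $G\not\subseteq\D$, then $G$ contains the exterior of $\overline\D$, and a simple arc joins $0$ to $\infty$ in the upper half of $G$. This arc and its conjugate form a Jordan curve on the sphere which misses $X$ and separates the two radii. That is impossible, so $G\subseteq\D$. The function $v(m^{-1}(\zeta))+v(m^{-1}(\overline\zeta))$ is harmonic in $G$, with lower limit at least $1$ at all but finitely many points of $\partial G$. Hence $2v(w)\ge1$, a contradiction.

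The radial projection of $X$ is therefore an arc of length less than $\pi$, and $X$ lies strictly on one side of a diameter. So does its hyperbolic convex hull. Thus $w\notin\widehat E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $w=x+iy\in\Ha$ lie in none of the discs. We show that $v(w)\ge\beta/\pi$.

{\sl Step 1: replacing $E$ by one point of $\widehat E$.} For $\zeta\in\overline\Ha$ and $t\in\R$ put
\[
\Phi_\zeta(t):=|\zeta-it|^2\sin^2\beta-|w-it|^2,\qquad \Phi(t):=\min_{\zeta\in E}\Phi_\zeta(t).
\]
Each $\Phi_\zeta$ is a concave quadratic polynomial. We have $\Phi(t)\le0$, by assumption if $t>0$ and because $it\in E$ if $t\le0$. The function $\Phi$ is continuous and $\Phi\le\Phi_0$, so it attains its maximum at some $t_0$.

Take $t_k\downarrow t_0$ and points $\zeta_k\in E$ nearest to $it_k$. Then
\[
\Phi_{\zeta_k}(t_k)=\Phi(t_k)\le\Phi(t_0)\le\Phi_{\zeta_k}(t_0).
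\]
So a limit point $\zeta_+$ of $(\zeta_k)$ is a point of $E$ nearest to $it_0$, and $\Phi_{\zeta_+}'(t_0)\le0$. Taking $t_k\uparrow t_0$ gives a nearest point $\zeta_-$ with $\Phi_{\zeta_-}'(t_0)\ge0$. The points $\zeta_\pm$ lie on a semicircle centered at $it_0$, and the arc between them, possibly a single point, lies in $\widehat E$. By continuity, this arc contains a point $\zeta_0=a+ib$ with $\Phi_{\zeta_0}'(t_0)=0$. By concavity,
\[
\max_{\R}\Phi_{\zeta_0}=\Phi_{\zeta_0}(t_0)=\Phi(t_0)\le0.
\]
The maximum of $\Phi_{\zeta_0}$ equals $a^2\sin^2\beta+(y-b)^2\tan^2\beta-x^2$. Hence
\begin{equation}\label{eq:hyperbola}
\frac{x^2}{\sin^2\beta}-\frac{(y-b)^2}{\cos^2\beta}\ge a^2.
\end{equation}

{\sl Step 2: comparison with a horizontal slit.} The half-line $L:=\zeta_0+[0,+\infty)$ is the geodesic from $\zeta_0$ to $\infty$. So $v\ge1/2$ on $L\cap\Ha$ by Lemma \ref{lem:half}, and we may assume that $w\notin L$. Let $\xi$ be $\pi/2$ times the harmonic measure of $L$ in $\Ha\setminus L$. The minimum principle gives $v\ge\xi/\pi$.

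If $a>0$, the map $\eta\mapsto ib+a\sin\eta$ sends $\{0<\Re\eta<\pi/2\}$ conformally onto $\Ha\setminus L$, and $\xi=\Re\eta$. If $a=0$, then $\xi(w)$ is the acute angle between $w-ib$ and the imaginary axis. In both cases
\[
\frac{x^2}{\sin^2\xi(w)}-\frac{(y-b)^2}{\cos^2\xi(w)}=a^2.
\]
The left side is a strictly decreasing function of $\xi(w)\in(0,\pi/2)$. So \eqref{eq:hyperbola} gives $\xi(w)\ge\beta$, and $v(w)\ge\beta/\pi$.
\end{proof}

\subsection{Radii and angular extents}
The next statement is in the spirit of Warschawski's work on strips of slowly varying width \cite{War}. We write $f\sim g$ if $f(t)/g(t)\to1$ as $t\to+\infty$.

\begin{proposition}\label{prop:extent}
Let $E$ be a wall and $a$ a regular function. Then $\alpha_E\sim a$ if and only if $r_E(t)\sim\frac4\pi\,t\,a(t)$.
\end{proposition}

\begin{proof}
Let $t_n\to+\infty$ and $a_n:=a(t_n)$. We may assume that $a_n\to a_*\in[0,\infty)$. Put
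\[
P_n(\zeta):=it_ne^{-ia_n\zeta},\qquad G_n:=\{\zeta:|\Re\zeta|<\pi/a_n,\ P_n(\zeta)\in D_E\}.
\]
Then $f_n:=g_E\circ P_n-g_E(it_n)$ maps $G_n$ conformally onto $\Sigma$ and fixes $0$. For $s\in\R$ and $t=t_ne^{sa_n}$, the maximal horizontal segment in $G_n$ through $is$ has half-length $\alpha_E(t)/a_n$, and
\[
f_n'(is)=\frac{4ta_n}{\pi r_E(t)}.
\]

If $\alpha_E\sim a$, then \eqref{eq:regular} gives $G_n\to\Sigma$. Hence $f_n'(0)\to1$, as required.

Conversely, let $r_E(t)\sim\frac4\pi ta(t)$. By \eqref{eq:regular}, $f_n'(is)\to1$ locally uniformly in $s$. The univalent maps $f_n^{-1}$ form a normal family and tend to the identity on $i\R$, hence on $\Sigma$. So $G_n\to\Sigma$, and $\liminf\alpha_E(t_n)/a_n\ge1$.

Suppose that $\alpha_E(t_n)\ge(1+2\varepsilon)a_n$ along a subsequence, where $\varepsilon>0$. Then $(1+2\varepsilon)a_n\le\pi$, and $D_E$ contains all points above the arc $\Gamma_n:=P_n([0,1+\varepsilon])$. Given $s\in\R$, choose $\zeta_n\notin G_n$ with $\zeta_n\to1+is$. For large $n$, $w_n:=P_n(\zeta_n)\notin D_E$. We distinguish two cases.

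If $a_*<\pi/2$, decrease $\varepsilon$ so that $(1+\varepsilon)a_*<\pi/2$, and take $s>0$ small. For large $n$, the point $w_n$ is in the first quadrant, $|w_n|>t_n$, and $\Re w_n<t_n\sin((1+\varepsilon)a_n)$.

If $a_*\ge\pi/2$, take $s<0$ close to $0$. For large $n$, we have $(1+\varepsilon)a_n>\pi/2$, $|w_n|<t_n$, and $\Re w_n>t_n\sin((1+\varepsilon)a_n)$.

In both cases $w_n$ lies above a point of $\Gamma_n$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main1}, Theorem \ref{main2} and Theorem \ref{main3}}\label{sec:proofs}

By Lemma \ref{lem:u}, we may work with $u(it)$ in place of $\theta(t)$.

\subsection{Proof of Theorem \ref{main1}}
For $\vartheta\in[-\pi/2,\pi/2]$ consider the harmonic functions
\[
W^+:=\vartheta+(\pi/2-\vartheta)v^+\ \text{ on }D^+,\qquad W^-:=\vartheta+(\pi/2+\vartheta)v^-\ \text{ on }D^-.
\]
Both equal $\vartheta$ on $I$. In $\Omega^\pm$, the function $W^\pm$ has the same boundary values as $u$ outside $\overline I$. By \eqref{eq:normal}, at the point $it$,
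\begin{equation}\label{eq:jump}
\begin{split}
\partial_x(W^+-W^-)&=\frac4\pi\Big(\frac{\pi/2-\vartheta}{r^+}-\frac{\pi/2+\vartheta}{r^-}\Big)\\
&=\frac4\pi\Big(\frac1{r^+}+\frac1{r^-}\Big)\big(\Theta(r^+/r^-)-\vartheta\big).
\end{split}
\end{equation}

(1) Suppose that $\Theta(r^+(t)/r^-(t))<\vartheta$ for $t>T$. Define $W$ on $\Omega_0$ by $W:=W^\pm$ on $\Omega^\pm\cup I$. For $t>T$ the derivative \eqref{eq:jump} is negative, so $W=\min\{W^+,W^-\}$ near $it$. Thus $u-W$ is bounded and subharmonic in $\Omega_0\setminus i(0,T]$, and its boundary values vanish outside a bounded set. Lemma \ref{lem:max} gives $\limsup u(it)\le\vartheta$. Therefore
\[
\limsup_{t\to+\infty}\theta(t)\le\limsup_{t\to+\infty}\Theta(r^+(t)/r^-(t)).
\]
By symmetry, the opposite inequality holds for the lower limits. The cluster set of the continuous function $\Theta(r^+/r^-)$ is an interval, and (1) follows.

(2) By (1), the existence of $\lambda$ implies that the slope is $\{\Theta(\lambda)\}$. Conversely, suppose that $u(it)\to\vartheta$, and form $W^\pm$ with this $\vartheta$. By Lemma \ref{lem:max},
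\[
u(w)-W^\pm(w)\to0\qquad\text{as }w\to\infty\text{ in }\Omega^\pm.
\]
Let $d(t):=\min\{\delta^+(t),\delta^-(t)\}\le t$. The disc $B(it,d(t))$ lies in $\Omega_0\cap D^+\cap D^-$, so the functions
\[
H_t^\pm(\zeta):=(u-W^\pm)(it+d(t)\zeta)
\]
are harmonic and uniformly bounded in all of $\D$. Since $|it+d(t)\zeta|\ge t(1-|\zeta|)$, they tend to $0$ pointwise on the half-disc $\{\pm\Re\zeta>0\}$ as $t\to+\infty$. By normality and the identity principle, they tend to $0$ locally uniformly in $\D$. Differentiating $H_t^--H_t^+$ at $0$, we get
\[
d(t)\,\partial_x(W^+-W^-)(it)\to0.
\]
By \eqref{eq:Koebe}, $d\,(1/r^++1/r^-)\ge1/4$. So \eqref{eq:jump} shows that $\Theta(r^+/r^-)\to\vartheta$.\qed

\begin{remark}
For $0<\lambda\le1$ let $F_\lambda:=\overline\Ha\setminus\{w\in D^-:v^-(w)<\lambda\}$. The maximum principle gives $v^-(w+is)\le v^-(w)$ for $w\in\Ha\setminus E^-$ and $s>0$, so $F_\lambda$ is a wall. We have $g_{F_\lambda}=g^-/\lambda$, hence $r_{F_\lambda}=\lambda r^-$. By Theorem \ref{main1} and Proposition \ref{prop:rigid}, the slope is $\{\Theta(\lambda)\}$ if and only if $\Delta(E^+,F_\lambda;t)\to0$.

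Thus, for a prescribed angle in $(0,\pi/2)$, the left wall can be arbitrary, and the right wall must then follow a level line of the harmonic measure $v^-$. This explains why a potential-theoretic quantity appears in Theorem \ref{main1}, while Theorem \ref{main2} needs none.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By symmetry we may assume that $\alpha^-$ is regular. Then so is $\lambda\alpha^-$. Proposition \ref{prop:extent} gives $r^-\sim\frac4\pi t\alpha^-$, and then shows that $\alpha^+\sim\lambda\alpha^-$ if and only if $r^+\sim\lambda r^-$. Now apply Theorem \ref{main1}.

It remains to check the sufficient conditions for regularity. An extent $\alpha$ with a positive limit is clearly regular. Suppose that $\alpha$ is eventually monotone with limit $0$. A wall contains the half-line below each of its points, so $t\sin\alpha(t)$ is eventually non-decreasing. Thus $t/t'\le\sin\alpha(t')/\sin\alpha(t)\le1$ for large $t\le t'$, which gives \eqref{eq:regular}. Finally, a convex $\Omega$ is starlike with respect to $0$, so its extents are non-increasing.
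\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By Theorem \ref{main1}, (1) is equivalent to $r^+/r^-\to1$. By Proposition \ref{prop:rigid}, this is equivalent to (3).

To treat (2), let $f:=\log\frac{\tau+h^{-1}}{\tau-h^{-1}}$. It maps $\Omega$ conformally onto the strip $\{|\Im\zeta|<\pi/2\}$, whose hyperbolic metric is $|d\zeta|/(2\cos\Im\zeta)$. The orbit becomes $\gamma(t):=f(it)$, and $\Im\gamma(t)=-\theta(t)+o(1)$.

Assume (1), and let $R(t):=\dist(it,\partial\Omega)$. The bounded harmonic functions $\zeta\mapsto\Im f(it+R(t)\zeta)$ on $\D$ tend to $0$ on $i[0,1)$. By normality, $R(t)\Im\gamma'(t)\to0$. Koebe's theorem gives
\[
\frac{|\gamma'(t)|}{2\cos\Im\gamma(t)}\ge\frac1{4R(t)},
\]
so $\Im\gamma'=o(|\gamma'|)$. In particular, $\Re\gamma'$ eventually has a constant sign. For large $s\le t$ it follows that
\[
\ell(s,t)\le\frac{1+\varepsilon}2\,|\Re\gamma(t)-\Re\gamma(s)|\le(1+\varepsilon)k_\D(\phi_s(z),\phi_t(z)).
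\]

Assume (2). The orbit is then a quasi-geodesic, so it converges non-tangentially \cite[Theorem 1.2]{BCDGZ}. Hence $|\Im\gamma|\le c<\pi/2$. Let $t_n\to+\infty$ and $\Im\gamma(t_n)\to y$. Parametrize $\gamma-\Re\gamma(t_n)$ by signed hyperbolic arc length, measured from the time $t_n$. The parameter intervals exhaust $\R$. By the Arzel\`a--Ascoli theorem and (2), a subsequence converges to a complete geodesic which passes through $iy$ and stays in $\{|\Im\zeta|\le c\}$. The only complete geodesic in that set is $\R$. So $y=0$, which proves (1).\qed

\subsection{Proof of Theorem \ref{main3}}
Optimality was shown in Examples \ref{ex:sector} and \ref{ex:root}, and the last assertion follows by symmetry.

(1) The disc $B(it,\delta^-(t))$ misses $(E^-)^*$, so $\pi/2-u$ tends to $0$ at all points of $\partial\Omega_0$ in this disc. Lemma \ref{lem:B} gives $\pi/2-u(it)\le4\sqrt{\rho(t)}$.

For the lower bound, note that $\pi/2-u\ge0$ in $\Omega_0$, and that $\pi/2-u\ge-\pi v^-\geq 0$ in $\Omega^-$ by the maximum principle. Let $0<d<\min\{\delta^+(t),\delta^-(t)\}$. The mean value property, the oddness of $v^-$ and \eqref{eq:normal} yield
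\begin{align*}
\frac\pi2-u(it)&\ge\frac12\int_{\pi/2}^{3\pi/2}v^-(it+de^{i\varphi})\cos\varphi\,d\varphi
=\frac14\int_0^{2\pi}v^-(it+de^{i\varphi})\cos\varphi\,d\varphi\\
&=\frac{\pi d}4\,\partial_xv^-(it)=\frac d{r^-(t)}\ge\frac d{4\delta^-(t)}.
\end{align*}
Letting $d$ increase to $\min\{\delta^+(t),\delta^-(t)\}$ gives the claim.

(2) Fix $0<\beta'<\beta$ and put $\lambda:=\beta'/\pi$. Choose $T$ such that $\delta^+(t)\ge\delta^-(t)\sin\beta'$ for $t\ge T$. The disc $B(it,\delta^-(t)\sin\beta')$ misses $E^+$ if $t\ge T$, and lies in $B(0,2T)$ if $t<T$. By Proposition \ref{prop:cover},
\begin{equation}\label{eq:onwall}
v^-(w)\ge\lambda\qquad\text{for all }w\in E^+\setminus E^-\text{ with }|w|>2T.
\end{equation}
On the open set $V:=\{w\in\Omega_0\cap D^-:v^-(w)<\lambda\}$, which contains $\Omega^-\cup I$, consider the bounded harmonic function
\[
H:=u+\frac\pi2-\pi\,\frac{1+v^-}{1+\lambda}.
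\]
Let $w_0\in\partial V$ with $|w_0|>2T$. If $w_0$ is approached from $\Omega^-$, then $u\to-\pi/2$ and $v^-\to-1$, so $H\to0$.

Suppose that $w_0$ is approached from $V\cap\Ha$. Then $w_0\notin E^-$, since otherwise $v^-$ would tend to $1>\lambda$. So $v^-$ is continuous at $w_0$. We have $v^-(w_0)\ge\lambda$: by \eqref{eq:onwall} if $w_0\in E^+$, and because $w_0\notin V$ otherwise. As $u\le\pi/2$, the upper limit of $H$ is at most $0$ in this case too.

Lemma \ref{lem:max} now gives $\limsup_{t\to+\infty}H(it)\le0$, that is,
\[
\limsup_{t\to+\infty}u(it)\le\frac\pi{1+\lambda}-\frac\pi2=\frac\pi2\cdot\frac{\pi-\beta'}{\pi+\beta'}.
\]
Letting $\beta'\to\beta$ completes the proof.\qed

\end{document}
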